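\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\f{\varphi}
\def\o{\omega}
\def\we{\wedge}
\def\del{\partial}
\def\CM{\mathbb{C}}
\def\A{\mathcal{A}}
\def\tth{\tilde\theta}
\def\tn{\tilde n}
\def\es{\,\lrcorner\,}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{Twistor forms on four--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twistor 2--forms, or conformal Killing--Yano tensors, are the hidden
symmetries of the Kerr metric and of K\"ahler surfaces with a Hamiltonian
2--form. We determine, locally on a dense open set, all Lorentzian and
Riemannian four--manifolds carrying a non--degenerate twistor 2--form,
with no assumption on curvature or symmetry. There are six explicit
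families. This completes the classification of space--times with a
two--index Killing spinor, begun by Jeffryes in 1984. It also gives the
local classification of ambik\"ahler structures.
\end{abstract}

\maketitle

\section{Introduction}

A vector field is {\it conformal} if the trace--free symmetric part of
its covariant derivative vanishes. The analogous condition on
differential forms defines {\it twistor forms}, also called conformal
Killing--Yano tensors: their covariant derivative is determined by their
differential and codifferential. This condition is invariant under
conformal changes and under Hodge duality. On a four--manifold, twistor
forms of degree one and three are thus conformal vector fields, and new
objects only occur in degree two.

In relativity, the self--dual part of a twistor 2--form is called a
two--index Killing spinor. M.~Walker and R.~Penrose \cite{wp} found one on
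every vacuum space--time of type D and used it to explain Carter's
constant of motion. This raises the problem of finding all space--times
which carry such a form. A null twistor form is the square of a twistor
spinor, and for these the answer is due to J.~Lewandowski \cite{lew}. The
non--null case was taken up by B.~Jeffryes \cite{jef} and by R.~McLenaghan
and N.~Van den Bergh \cite{mv}. Their approach is to change the metric
conformally and to use the eigenvalues of an associated Killing tensor as
coordinates. When two non--constant eigenvalues are available, it leads to
metrics of Carter type. The case of a single one was integrated in
\cite{mv} and \cite{v1}. The case in which there is none has remained
open. D.~Beke, N.~Van den Bergh and L.~Wylleman \cite{bvw} showed that it
is not empty, and its homogeneous and hypersurface homogeneous members
were listed in \cite{v2}, \cite{v3}.

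The same gap exists in Riemannian geometry. Twistor forms on compact
K\"ahler manifolds were described by A.~Moroianu and U.~Semmelmann
\cite{ms} in terms of Hamiltonian 2--forms, and the middle degree was
settled by P.-A.~Nagy and U.~Semmelmann \cite{ns}. As noted in \cite{ms},
K\"ahler surfaces are exceptional, since their twistor forms need not come
from Hamiltonian 2--forms. Away from its zeros, an anti--self--dual twistor
form on a K\"ahler surface is the same thing as a conformal K\"ahler metric
of the opposite orientation \cite{pon}. Such {\it ambik\"ahler} pairs were
classified by V.~Apostolov, D.~Calderbank and P.~Gauduchon \cite{acg}
when they are toric, or when some conformal metric has Ricci tensor
invariant under both complex structures. P.~Gauduchon and A.~Moroianu
\cite{gm} treated those which come from Killing 2--forms.

In this article we solve the local problem in both signatures
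(Theorem~\ref{main}). On a dense open set, a four--manifold with a
non--degenerate twistor 2--form belongs locally and conformally to one of
six families. The first four depend on arbitrary functions and correspond
to the cases already integrated in relativity. The last two depend on
finitely many constants and account for the whole of the open case. One
of them is built from a pair of dual quadrics in projective 3--space, and
has in general a single infinitesimal automorphism. The other consists of
the conformally flat examples and of the metrics obtained from them by
reversing the sign on one eigenplane of the twistor form. The latter are
in general of type D and have no conformal vector field at all. To our
knowledge, the general members of these two families are new.

The proof does not look for separating coordinates. We use a canonical
coframe and prolong its structure equations until we reach an identity
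for the differential of a curvature function (Lemma~\ref{key}). In the
open case, this identity forces either a Killing vector field or the
vanishing of the Weyl tensor of one of two companion metrics. In the
presence of the Killing field, the equations reduce to linear algebra.


\section{Twistor forms in dimension four}

Let $(M^4,g)$ be a Riemannian or Lorentzian manifold. A 2--form $\psi$ is
a {\it twistor form} if
\begin{equation}\label{tw}
\nabla_V\psi\;=\;\tfrac13\,V\es d\psi\;-\;\tfrac13\,V\we\delta\psi
\end{equation}
for all vectors $V$. This equation is preserved by the Hodge star and by
the conformal changes $(g,\psi)\mapsto(f^2g,f^3\psi)$ (cf.~\cite{uwe}).
We write $\psi=\psi_++\psi_-$ for the decomposition into eigenforms of
the Hodge star, which are complex conjugate in the Lorentzian case. We
call $\psi$ {\it non--degenerate} if $g(\psi_+,\psi_+)$ and
$g(\psi_-,\psi_-)$ vanish nowhere.

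All considerations are local. In order to treat both signatures at once,
we allow functions and forms to be complex valued. Whenever necessary we
pass to a dense open subset, on whose components each of finitely many
tensors vanishes either identically or nowhere.

Consider a splitting $TM=T_1\oplus T_2$ into plane fields with real
metrics $g_1,g_2$, at most one of which is indefinite, and put
$g=g_1+g_2$. We write
$$
g_a=\theta^a\tth^a,\qquad \o_a=\tfrac i2\,\theta^a\we\tth^a\qquad(a=1,2)
$$
with complex null 1--forms $\theta^a,\tth^a$. The area form $\o_a$ is real
if $g_a$ is definite, and imaginary otherwise. Let $\f$ be a function,
which is real if both $g_a$ are definite, and imaginary otherwise. We
decompose $d\f=\nu_1+\nu_2$ with $\nu_a\in T_a^*$, and set
$$
X:=g(\nu_1,\nu_1),\qquad Y:=g(\nu_2,\nu_2).
$$

\begin{ede}
The data $(g_a,\o_a,\f)$ form an {\em ambik\"ahler structure} if
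\begin{gather}
d\theta\in(\theta)+\CM\,\o_b\quad\mbox{for } \theta=\theta^a,\tth^a
\mbox{ and } \{a,b\}=\{1,2\},\label{shear}\\
d\o_1=\nu_1\we\o_2,\qquad d\o_2=\nu_2\we\o_1.\label{closed}
\end{gather}
Here $(\theta)$ is the ideal generated by $\theta$. An {\em infinitesimal
automorphism} is a real vector field preserving $g_a,\o_a$ and $\f$.
\end{ede}

The definition is symmetric in the two indices. The metric $g$ is the
barycentric metric of \cite{acg} and the unitary representant of
\cite{v2}. The next statement is well known (cf.~\cite{pon}, \cite{jef}).

\begin{epr}\label{equiv}
The forms
\begin{equation}\label{psi}
e^{\f/2}(\o_1+\o_2),\qquad e^{-\f/2}(\o_1-\o_2)
\end{equation}
are twistor forms if and only if $(g_a,\o_a,\f)$ is an ambik\"ahler
structure. After a conformal change, every non--degenerate twistor form is
locally a constant linear combination of the forms (\ref{psi}) of such a
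structure.
\end{epr}
\begin{proof}
For an eigenform of the Hodge star, (\ref{tw}) reads
$\nabla_V\psi_\pm=(V\we\beta)_\pm$ with some 1--form $\beta$. If
$g(\psi_\pm,\psi_\pm)$ is a non--zero constant, the scalar product with
$\psi_\pm$ gives $\beta=0$. Conformal invariance is a formal identity and
also holds for complex $f$. Thus the forms (\ref{psi}) are twistor forms
if and only if $e^{\mp\f}(\o_1\pm\o_2)$ is parallel for the metric
$e^{\mp\f}g$. By the usual characterization of K\"ahler metrics, this means
that these two forms are closed and that the ideals
$(\theta^1,\theta^2)$, $(\tth^1,\tth^2)$, $(\theta^1,\tth^2)$,
$(\tth^1,\theta^2)$ are closed under $d$. These are the conditions
(\ref{closed}) and (\ref{shear}).

A non--degenerate 2--form can be written as
$f_+(\o_1+\o_2)+f_-(\o_1-\o_2)$, where $f_\pm$ are positive in the
Riemannian case and conjugate in the Lorentzian case. A conformal change
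achieves $f_+f_-=1$, and then $f_\pm=e^{\pm\f/2}$.
\end{proof}

We write $\nu_a=\frac12(\tn_a\theta^a+n_a\tth^a)$ and
$J\nu_a:=\frac1{2i}(\tn_a\theta^a-n_a\tth^a)$, so that $X=n_1\tn_1$ and
$Y=n_2\tn_2$. A 2--form is called {\it mixed} if it lies in
$T_1^*\we T_2^*$.

\begin{elem}\label{conn}
There are 1--forms $A_a$ and functions $\lambda_a,k,l$ such that, for
$\{a,b\}=\{1,2\}$,
\begin{gather}
d\theta^a=iA_a\we\theta^a-in_a\o_b,\qquad
d\tth^a=-iA_a\we\tth^a+i\tn_a\o_b,\label{str}\\
dn_a-in_aA_a\equiv\lambda_a\theta^a,\qquad
d\tn_a+i\tn_aA_a\equiv\lambda_a\tth^a\pmod{T_b^*},\label{dn}\\
dA_1=k\o_1+\lambda_1\o_2+J\nu_1\we\nu_2,\qquad
dA_2=l\o_2+\lambda_2\o_1+J\nu_2\we\nu_1.\label{curv}
\end{gather}
\end{elem}
\begin{proof}
By (\ref{shear}), $d\theta^1=\gamma\we\theta^1+h\o_2$ and
$d\tth^1=\tilde\gamma\we\tth^1+\tilde h\o_2$. Equation (\ref{closed}) says
that $h=-in_1$, $\tilde h=i\tn_1$ and $\gamma+\tilde\gamma\in T_1^*$. We may
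add a multiple of $\theta^1$ to $\gamma$ and a multiple of $\tth^1$ to
$\tilde\gamma$, so that $\gamma=-\tilde\gamma=:iA_1$. Differentiating
(\ref{str}) gives
\begin{align*}
dA_1\we\theta^1&=(dn_1-in_1A_1)\we\o_2+n_1\,\nu_2\we\o_1,\\
dA_1\we\tth^1&=(d\tn_1+i\tn_1A_1)\we\o_2+\tn_1\,\nu_2\we\o_1.
\end{align*}
This is (\ref{dn}) and (\ref{curv}) for $a=1$. The case $a=2$ is symmetric.
\end{proof}

Conditions (\ref{shear}) and (\ref{closed}) are preserved if we replace
$(g_2,\o_2,\f)$ by $(-g_2,-\o_2,-\f)$. We call the resulting structure,
with metric $g_1-g_2$, the {\it companion} structure. Regarding a Killing
tensor such as $g_1-g_2$ as a second metric is an idea which appears in
\cite{rvh}.

\begin{elem}\label{weyl}
For $\varepsilon=\pm1$, the metric $g_1+\varepsilon g_2$ is conformally
flat if and only if
$$
\lambda_1+\varepsilon\lambda_2=0\qquad\mbox{and}\qquad
k+\varepsilon l=X+\varepsilon Y.
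$$
\end{elem}
\begin{proof}
The unit section $\Phi=e^{-\f}\theta^1\we\theta^2$ of the canonical bundle
of the K\"ahler metric $e^{-\f}g$ satisfies
$d\Phi=i(A_1+A_2+J\nu_1+J\nu_2)\we\Phi$, and the opposite sign holds for
$e^{-\f}\tth^1\we\tth^2$. The Ricci form is therefore
$d(A_1+A_2+J\nu_1+J\nu_2)$. By Lemma~\ref{conn}, up to mixed terms,
$$
dJ\nu_1=2\lambda_1\o_1-X\o_2,\qquad dJ\nu_2=2\lambda_2\o_2-Y\o_1.
$$
So the scalar curvature of $e^{-\f}g$ is a non--zero multiple of
$k+l-X-Y+3(\lambda_1+\lambda_2)$. In the same way, that of $e^{\f}g$ is a
non--zero multiple of $k+l-X-Y-3(\lambda_1+\lambda_2)$. For a K\"ahler
metric in dimension four, the half of the Weyl tensor which acts on the
K\"ahler form is the scalar curvature times the trace--free square of that
form, up to a constant. This proves the case $\varepsilon=1$. Passing to
the companion changes the signs of $Y$, $l$ and $\lambda_1$, which gives
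the other case.
\end{proof}


\section{Six families of examples}\label{families}

In the following list every 1--form in the coframes of (II)--(IV) is real
or imaginary. The free data have to be chosen so that $g_1$ and $g_2$ are
real, with one of them indefinite exactly when $\f$ is imaginary. By
$H_\xi$ we denote an arbitrary binary quadratic form of determinant one
whose coefficients are functions of $\xi$. Primes on functions of $\f$
denote derivatives.

\medskip\noindent
{\bf (I) Products.} Here $\f$ is constant and $g_1,g_2$ are metrics on two
surfaces.

\medskip\noindent
{\bf (II) Calabi type.} Let $g_2$ be a metric on a surface, with area form
$\o_2=-d\vartheta_0$. Add two coordinates $\f,\tau$, put
$\vartheta=d\tau+\vartheta_0$, and let
$$
g_1=H_\f(d\f,\vartheta),\qquad\o_1=d\f\we\vartheta .
$$

\medskip\noindent
{\bf (III) Carter type.} Let $\varrho(\f)\ne0$ be a real solution of
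$\varrho''=\varrho$, and let $\f$ be a function of $\xi+\eta$ with
$d\f=\varrho\,(d\xi+d\eta)$. Put $\o_1=d\xi\we\beta_1$ and
$\o_2=d\eta\we\beta_2$, where
\begin{equation}\label{carter}
d\beta_1=\varrho'\o_1-\varrho\,\o_2,\qquad
d\beta_2=\varrho'\o_2-\varrho\,\o_1 ,
\end{equation}
and let $g_1=H_\xi(d\xi,\beta_1)$, $g_2=\tilde H_\eta(d\eta,\beta_2)$. The
system (\ref{carter}) says that $(\beta_1,\beta_2)$ is closed for a flat
connection on the $(\xi,\eta)$--plane. Hence the $\beta_a$ are combinations
of two closed forms $d\tau_1,d\tau_2$, with coefficients depending on
$\xi,\eta$. This family contains the conformal class of the Kerr metric.
In Riemannian signature it consists of the regular ambitoric structures
of \cite{acg}, where the $\beta_a$ are written out.

\medskip\noindent
{\bf (IV) Schwarzian type.} Take coordinates $\xi,\f,x,v$, with $\xi$, $v$
real and $x\ne0$ real or imaginary together with $\f$. Put
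$$
\pi_0=d\f-x\,d\xi,\qquad\pi_1=\frac{dx}x-v\,d\xi,\qquad
\pi_2=dv-x\,d\f-\tfrac12(v^2-x^2)\,d\xi .
$$
The integral curves of these forms are the solutions $\f(\xi)$ for which
$e^\f$ has zero Schwarzian derivative. Choose constants such that
$Y=y_0+y_+e^{2\f}+y_-e^{-2\f}$ is real and $\kappa^2:=4y_+y_--y_0^2\ne0$.
Let
\begin{align*}
g_1&=H_\xi(d\xi,\pi_2/\kappa),&\o_1&=d\xi\we\pi_2/\kappa,\\
g_2&=\kappa^{-2}\left(Y\pi_1^2-Y'\pi_0\pi_1+(Y-2y_0)\pi_0^2\right),&
\o_2&=\pi_1\we\pi_0/\kappa .
\end{align*}

\medskip\noindent
{\bf (V) Dual quadrics.} Take coordinates $\f,K_+,K_-$, where $K_\pm$ are
real if $\f$ is real, and complex conjugate if $\f$ is imaginary. Put
$$
\alpha_1=\tfrac12(e^\f dK_++e^{-\f}dK_-),\qquad
\alpha_2=\tfrac12(e^\f dK_+-e^{-\f}dK_-).
$$
With $\del_\pm=\del/\del K_\pm$, the frame dual to
$(d\f,\alpha_1,\alpha_2)$ is
$$
\del_0=\del/\del\f,\qquad\del_1=e^{-\f}\del_++e^\f\del_-,\qquad
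\del_2=e^{-\f}\del_+-e^\f\del_- .
$$
The vectors $z=(1,K_+,K_-,K_+K_-)$ span a real form of $\CM^4$ and lie on
the quadric $Q:=z_0z_3-z_1z_2=0$. Let $*$ be the involution of
$\Lambda^2\CM^4$ which is $+1$ on the planes of one ruling of this quadric
and $-1$ on those of the other. Two real quadratic forms $M_1,M_2$ are
called {\it dual} if their exterior squares satisfy
$$
\Lambda^2M_2(\zeta,\zeta')=\Lambda^2M_1(*\zeta,*\zeta').
$$
For example, if $\det(Q^{-1}M_1)>0$, this means
$M_2=\pm\sqrt{\det(Q^{-1}M_1)}\;QM_1^{-1}Q$. For a dual pair define
\begin{equation}\label{data}
\begin{gathered}
u_a=M_a(z,z),\qquad w_1=-M_1(z,\del_2z),\qquad w_2=-M_2(z,\del_1z),\\
s^2=u_1M_1(\del_2z,\del_2z)-w_1^2 ,
\end{gathered}
\end{equation}
on an open set where $u_1u_2s\ne0$ and $s$ is real or imaginary together
with $\f$. Put
\begin{gather*}
\delta=\frac1s\Big(d\f-\frac{w_1}{u_1}\alpha_1-\frac{w_2}{u_2}\alpha_2\Big),\\
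\Omega_1=\frac{\alpha_2}{u_1}\we\Big(w_1\delta+\frac{s\,\alpha_1}{u_1}\Big),\qquad
\Omega_2=-\frac{\alpha_1}{u_2}\we\Big(w_2\delta+\frac{s\,\alpha_2}{u_2}\Big).
\end{gather*}
We shall see that $\Omega_1$ is closed. Add a coordinate $\tau$, let
$\vartheta_1$ be the sum of $d\tau$ and a real primitive of $\Omega_1$, put
$\vartheta_2=\vartheta_1-\delta$, and let
\begin{equation}\label{gV}
g_a=u_a\vartheta_a^2+\alpha_a^2/u_a,\qquad\o_a=\vartheta_a\we\alpha_a .
\end{equation}

\medskip\noindent
{\bf (VI) Flat type.} These are the structures which
Proposition~\ref{equiv} associates with the non--degenerate twistor forms
of a flat metric, together with their companions. Equivalently, $g_1+g_2$
or $g_1-g_2$ is conformally flat. The twistor 2--forms of a flat metric are
explicit polynomials of degree at most two and form a space of dimension
20 (cf.~\cite{pr}, \cite{uwe} and Section~\ref{mink}).

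\medskip

The following two lemmas will be used both for checking these examples and
for the classification.

\begin{elem}\label{conic}
Suppose that $\o_1=d\xi\we\beta$ and $d\beta=h_1\o_1+h_2\o_2$ with
$h_2\ne0$. Then (\ref{shear}) holds for $a=1$ if and only if
$g_1=H_\xi(d\xi,\beta)$.
\end{elem}
\begin{proof}
The metric $g_1$ has determinant one in the basis $d\xi,\beta$, so up to
sign it is determined by its two null lines. The form $d\xi$ satisfies
(\ref{shear}). A form $\beta+f\,d\xi$ does so if and only if
$df\in T_1^*$, say $df=f_1d\xi+f_2\beta$. In that case the
$\o_2$--component of $d(df)=0$ gives $f_2h_2=0$, so $f$ is a function of
$\xi$.
\end{proof}

\begin{elem}\label{dual}
Let $u_a,w_a,s$ be functions of $\f,K_\pm$ with $u_1u_2s\ne0$, and define
$\delta,\Omega_a$ as in {\rm (V)}. Consider the following system for two
1--forms $\vartheta_1,\vartheta_2$, where
$\Theta_a^\pm:=\vartheta_a\pm i\alpha_a/u_a$:
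\begin{equation}\label{system}
\begin{gathered}
\vartheta_1-\vartheta_2=\delta,\qquad
d\Theta_1^\pm=\frac{w_1\mp is}{u_1}\,\alpha_2\we(\Theta_1^\pm-\vartheta_2),\\
d\Theta_2^\pm=\frac{w_2\pm is}{u_2}\,\alpha_1\we(\Theta_2^\pm-\vartheta_1).
\end{gathered}
\end{equation}
It has local solutions if and only if $u_a,w_a,s$ are given by
(\ref{data}) for a dual pair. The solutions are then the pairs with
$d\vartheta_1=\Omega_1$ and $\vartheta_2=\vartheta_1-\delta$.
\end{elem}
\begin{proof}
We have $d\alpha_1=d\f\we\alpha_2$, $d\alpha_2=d\f\we\alpha_1$,
$[\del_0,\del_1]=-\del_2$ and $[\del_0,\del_2]=-\del_1$. The differences of
the equations for the two signs are equivalent to
\begin{equation}\label{uw}
\del_0u_a=0,\qquad w_1=-\tfrac12\del_2u_1,\qquad w_2=-\tfrac12\del_1u_2 ,
\end{equation}
and their sums to $d\vartheta_a=\Omega_a$. So the system is solvable if and
only if (\ref{uw}) holds, $d\Omega_a=0$ and $d\delta=\Omega_1-\Omega_2$.

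Assume (\ref{uw}) and put $X=(s^2+w_1^2)/u_1$, $Y=(s^2+w_2^2)/u_2$ and
$$
y=\del_1X,\qquad\hat y=\del_0X-2\del_1w_1,\qquad
P_1=X(X+\del_2w_1)-\tfrac12w_1\del_2X .
$$
Define $P_2$ symmetrically. Using $s^2=u_1X-w_1^2$ and
$\del_0w_1=\frac12\del_1u_1$ we find
\begin{align*}
2s^3\,d\Omega_1&=-(w_1y+X\hat y)\,d\f\we\alpha_1\we\alpha_2,\\
2s^3(d\delta-\Omega_1+\Omega_2)&=(u_1y+w_1\hat y)\,d\f\we\alpha_1
+(\cdots)\,d\f\we\alpha_2+2(P_1-P_2)\,\alpha_1\we\alpha_2 .
\end{align*}
The omitted coefficient and $d\Omega_2$ are given by the symmetric
expressions. Since $u_1X-w_1^2\ne0$, the remaining conditions are therefore
\begin{equation}\label{lin}
\del_1X=0,\quad\del_0X=-\del_1\del_2u_1,\qquad
\del_2Y=0,\quad\del_0Y=-\del_1\del_2u_2,
\end{equation}
together with $P_1=P_2$.

The second equation in (\ref{lin}) shows that
$X-\frac12(e^{-2\f}\del_+^2+e^{2\f}\del_-^2)u_1$ does not depend on $\f$.
The coefficients of $e^{\mp3\f}$ in $\del_1X=0$ then give
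$\del_+^3u_1=\del_-^3u_1=0$. Moreover, $u_1$ determines $X$ up to a
constant. The solutions $(u_1,X)$ thus form a space of dimension at most
10. On the other hand, since $\del_1\del_2z=0$, every quadratic form $M_1$
gives a solution $u_1=M_1(z,z)$, $X=M_1(\del_2z,\del_2z)$. This solution
determines $M_1$, because $Q(\del_2z,\del_2z)=1$. Hence all solutions are
of this form, and $M_1$ is real if $u_1$ and $X$ are. Similarly
$u_2=M_2(z,z)$ and $Y=M_2(\del_1z,\del_1z)$.

Put $\zeta=z\we\del_2z$ and $\zeta'=\del_2z\we\del_2^2z$. Choose the sign
of $*$ so that it is $+1$ on $z\we\del_+z$. Then $*\zeta=z\we\del_1z$ and
$*\zeta'=\del_1z\we\del_1^2z$. With
$\Delta:=\Lambda^2M_1-\Lambda^2M_2(*\,\cdot,*\,\cdot)$ we obtain
$$
(u_1X-w_1^2)-(u_2Y-w_2^2)=\Delta(\zeta,\zeta),\qquad
P_1-P_2=\Delta(\zeta,\zeta').
$$
It remains to see that both expressions vanish only if $\Delta=0$. We have
$\zeta=e^{-\f}z\we\del_+z-e^\f z\we\del_-z$, and the two bivectors
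$z\we\del_\pm z$ run independently through the conics of decomposable
elements in the two eigenspaces of $*$. If $\Delta(\zeta,\zeta)=0$, then
$\Delta$ is thus a combination of $\Lambda^2Q$ and of the wedge pairing.
The first Bianchi identity holds for $\Delta$ and $\Lambda^2Q$, but not for
the wedge pairing, so $\Delta$ is a multiple of $\Lambda^2Q$. Since
$\Lambda^2Q(\zeta,\zeta')=1$, the lemma follows.
\end{proof}

\begin{epr}\label{converse}
Each of {\rm (I)--(VI)} defines ambik\"ahler structures.
\end{epr}
\begin{proof}
This is clear for (I) and (VI). For (II) and (III), equation
(\ref{closed}) is immediate and (\ref{shear}) follows from
Lemma~\ref{conic}. In case (IV) we have $\nu_1=x\,d\xi$, $\nu_2=\pi_0$ and
$$
d\pi_0=x\,d\xi\we\pi_1,\qquad d\pi_1=d\xi\we(\pi_2+x\pi_0),\qquad
d\pi_2=\kappa\,(v\o_1-x\o_2).
$$
This gives (\ref{closed}), and Lemma~\ref{conic} gives (\ref{shear}) for
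$a=1$. Write $Y=\varrho_+\varrho_-$ with $\varrho_\pm''=\varrho_\pm$. The
null forms of $g_2$ are $\varrho_\pm\pi_1-\varrho_\pm'\pi_0$, and their
differentials are $\kappa(\varrho_\pm\o_1-\varrho'_\pm\o_2)$.

In case (V), the null forms are the $\Theta_a^\pm$. They satisfy
(\ref{system}) and hence (\ref{shear}). The definition of $\delta$ gives
$\nu_1=s\vartheta_1+w_1\alpha_1/u_1$ and
$\nu_2=-s\vartheta_2+w_2\alpha_2/u_2$. Finally,
$d\o_1=\Omega_1\we\alpha_1-\vartheta_1\we d\f\we\alpha_2=\nu_1\we\o_2$, and
similarly for $\o_2$.
\end{proof}

Note that the vector fields $\del/\del\tau$ in (II) and (V), and
$\del/\del\tau_1$, $\del/\del\tau_2$ in (III), provide infinitesimal
automorphisms.


\section{The structure equations}

We now consider an arbitrary ambik\"ahler structure. The simplest cases
are the following.

\begin{elem}\label{calabi}
If $\nu_2=0$, the structure is of type {\rm (I)} or {\rm (II)}.
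\end{elem}
\begin{proof}
By (\ref{str}), $T_1$ is integrable and $g_2,\o_2$ are pulled back from its
leaf space. If also $\nu_1=0$, the same holds for $T_2$ and we have a
product. Otherwise, let $\vartheta_0$ be a primitive of $-\o_2$ on the leaf
space. The form $\o_1-d\f\we\vartheta_0$ is closed and divisible by $d\f$,
so it equals $d\f\we d\tau$ for some function $\tau$. Now apply
Lemma~\ref{conic}.
\end{proof}

Next, suppose that $XY\ne0$. There is then a canonical coframe
$$
e^1=\nu_1,\qquad e^2=J\nu_1,\qquad e^3=\nu_2,\qquad e^4=J\nu_2 ,
$$
each member of which is real or imaginary. We write $e^{ij}=e^i\we e^j$
and denote the dual frame by $D_1,\ldots,D_4$. Note that $\o_1=e^{12}/X$
and $\o_2=e^{34}/Y$. We normalize the null forms by $n_a=\tn_a$. Then
(\ref{str}) becomes
$$
de^1=\tfrac12d\log X\we e^1-A_1\we e^2,\qquad
de^2=\tfrac12d\log X\we e^2+A_1\we e^1-X\o_2 ,
$$
and similarly for $e^3,e^4$. Put $U=-\lambda_1/X$ and $W=-\lambda_2/Y$. By
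(\ref{dn}) and $d(e^1+e^3)=0$, there are functions $\sigma,p,q,t$ with
\begin{equation}\label{XY}
\begin{aligned}
\tfrac12d\log X&=-Ue^1+\sigma e^3-qe^4,&\qquad A_1&=Ue^2+pe^3+te^4,\\
\tfrac12d\log Y&=-We^3+\sigma e^1-pe^2,&\qquad A_2&=We^4+qe^1+te^2 .
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{coframe}
\begin{aligned}
de^1&=-de^3=-\sigma e^{13}+qe^{14}+pe^{23}+te^{24},\\
de^2&=-2Ue^{12}-pe^{13}-te^{14}-\sigma e^{23}+qe^{24}-\tfrac XY\,e^{34},\\
de^4&=-\tfrac YX\,e^{12}+qe^{13}+\sigma e^{14}+te^{23}-pe^{24}-2We^{34}.
\end{aligned}
\end{equation}
The commutators we shall need are
\begin{align*}
[D_1,D_2]&=2UD_2+\tfrac YXD_4,\\
[D_1,D_3]&=\sigma(D_1-D_3)+pD_2-qD_4,\\
[D_1,D_4]&=-q(D_1-D_3)+tD_2-\sigma D_4,\\
[D_2,D_3]&=-p(D_1-D_3)+\sigma D_2-tD_4,\\
[D_2,D_4]&=-t(D_1-D_3)-qD_2+pD_4 .
\end{align*}
We introduce the abbreviations
$$
b=D_3\lambda_1,\qquad c=D_4\lambda_1,\qquad
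\hat b=D_1\lambda_2,\qquad\hat c=D_2\lambda_2 .
$$
Every identity has a {\it mirror image}, obtained by interchanging $T_1$
and $T_2$. This fixes $\f,\sigma,t$ and interchanges
$(D_1,D_2,X,U,p,k,\lambda_1,b,c)$ with
$(D_3,D_4,Y,W,q,l,\lambda_2,\hat b,\hat c)$.

\begin{elem}\label{table}
If $XY\ne0$, the following identities and their mirror images hold.
\begin{align*}
D_1p&=(U-\sigma)p-qt,&D_2p&=1+p^2-t^2-\sigma U-b/X,\\
D_1t&=(U-\sigma)t+pq,&D_2t&=2pt+qU-c/X,\\
D_1\sigma&=q^2-\sigma^2+\sigma U+b/X,&D_2\sigma&=(\sigma+U)p+qt,\\
D_1q&=(U-2\sigma)q-c/X,&D_2q&=pq-(\sigma+U)t,\\
D_1\lambda_1&=-k-Yt,&D_2\lambda_1&=Yq,\\
D_3k&=-3\lambda_1-X\sigma,&D_4k&=Xq .
\end{align*}
\end{elem}
\begin{proof}
We have $D_3U=-b/X-2\sigma U$ and $D_4U=-c/X+2qU$. Differentiate the
expression (\ref{XY}) for $A_1$ by means of (\ref{coframe}), and compare
with $dA_1=k\o_1+\lambda_1\o_2+e^{23}$. The four mixed components give the
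first two lines. The mixed components of $d(d\log X)=0$ give the next two
lines, and the four components of $d(dA_1)=0$ give the last two.
\end{proof}

In the Lorentzian case one of the forms $\nu_a$ can be null. This can be
handled together with the case $p=t=0$.

\begin{epr}\label{separable}
Suppose that $Y\ne0$ and $\nu_1\ne0$, and that either $X=0$, or $X\ne0$ and
$p=t=0$. Then the structure is of type {\rm (III)} or {\rm (IV)}.
\end{epr}
\begin{proof}
We first show that in both cases there are functions $\sigma,q$ such that,
with $\gamma:=\sigma e^3-qe^4$,
\begin{equation}\label{star}
\begin{gathered}
de^1=\gamma\we e^1,\qquad dY=2Y\sigma e^1+2\lambda_2e^3,\\
de^4=e^1\we(qe^3+\sigma e^4)+2\lambda_2\o_2-Y\o_1 ,
\end{gathered}
\end{equation}
and
\begin{equation}\label{ric}
\begin{gathered}
D_2\sigma=D_2q=0,\qquad D_1q=-2\sigma q,\qquad
D_4\sigma+D_3q=-2q\lambda_2/Y,\\
D_1\sigma=D_3\sigma+D_4q=1-\sigma^2+q^2 .
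\end{gathered}
\end{equation}
If $X\ne0$, this follows by putting $p=t=0$ in (\ref{XY}),
(\ref{coframe}) and Lemma~\ref{table}.

If $X=0$ we may assume that $\tn_1=0$, as the other case follows on
reversing the signs of $\o_1$ and $\f$. We normalize $n_1=2$, keep
$e^1,e^3,e^4$ as before, and put $e^2=-\frac i2\theta^1$. Then
$e^1=\tth^1$ and $\o_1=e^{12}$. By (\ref{dn}), $\lambda_1=0$ and the form
$\gamma:=-iA_1$ lies in $T_2^*$. This defines $\sigma$ and $q$.
Equations (\ref{str}) and (\ref{curv}) give
\begin{equation}\label{null}
de^1=\gamma\we e^1,\qquad de^2=-\gamma\we e^2-\o_2,\qquad
d\gamma=e^{13}-ik\o_1 .
\end{equation}
As before, $de^3=-de^1$ yields the expression for $dY$ and
$A_2=We^4+qe^1$, and hence (\ref{star}). Expanding $d\gamma$ gives
$-ik=qY$ and all of (\ref{ric}) except the formula for $D_3\sigma+D_4q$.
The $e^{13}$--component of $d(dY)=0$ and the $e^{14}$--component of $dA_2$
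read
$$
D_1\lambda_2/Y=D_3\sigma+\sigma^2-\sigma W,\qquad
D_1\lambda_2/Y=1+q^2-\sigma W-D_4q ,
$$
which gives the missing formula.

In both cases $[D_1,D_2]$ is a non--zero multiple of $D_4$ modulo $D_2$.
Applying it to $\sigma$ and $q$ gives $D_4\sigma=D_4q=0$. Hence
$d\sigma=(1-\sigma^2+q^2)\,d\f$. So $\sigma$ and $q$ are functions of $\f$,
and (\ref{ric}) becomes
$$
\sigma'=1-\sigma^2+q^2,\qquad q'=-2\sigma q,\qquad q\,(\lambda_2-\sigma Y)=0 .
$$

Suppose that $q=0$. Let $\varrho\ne0$ be a real solution of
$\varrho'=\sigma\varrho$. Then $\varrho''=\varrho$, and the forms
$e^1/\varrho=:d\xi$ and $e^3/\varrho=:d\eta$ are closed. Put
$\beta_2=\varrho e^4/Y$. Put $\beta_1=\varrho e^2/X$ if $X\ne0$, and
$\beta_1=\varrho e^2$ if $X=0$. Then (\ref{coframe}), resp. (\ref{star})
and (\ref{null}), give (\ref{carter}). By Lemma~\ref{conic} the structure
is of type (III).

Suppose that $q\ne0$. Then $Y$ is a function of $\f$ with $Y'=2\sigma Y$,
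and $\kappa:=qY$ is constant. The equation for $\sigma'$ reads
$2YY''-Y'^2=4Y^2+4\kappa^2$, so $Y$ and $\kappa$ are as in (IV). By
(\ref{star}) we can write $e^1=x\,d\xi$ with $\xi$ real, and then
$dx/x=\gamma+v\,d\xi$ for some real function $v$. In the notation of (IV)
this says $e^3=\pi_0$ and $\gamma=\pi_1$. Substituting
$qe^4=\sigma\pi_0-\pi_1$ in $g_2=((e^3)^2+(e^4)^2)/Y$ and $\o_2=e^{34}/Y$
gives the expressions in (IV). From (\ref{star}) we compute
$d\gamma=e^{13}+\kappa\o_1$. Since $d\pi_1=d\xi\we dv$, it follows that
$\kappa\o_1=d\xi\we\pi_2$. In particular $\xi,\f,x,v$ are coordinates, as
$\o_1\we\o_2\ne0$. Lemma~\ref{conic} completes the proof.
\end{proof}


\section{The generic case}

Throughout this section $XY\ne0$. We first show that an infinitesimal
automorphism in general position determines the structure.

\begin{epr}\label{killing}
If there is an infinitesimal automorphism $V$ with $\nu_1(V)\ne0$, then the
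structure is of type {\rm (V)}.
\end{epr}
\begin{proof}
Put $s=\nu_1(V)=-\nu_2(V)$, $u_a=g_a(V,V)$ and $\alpha_a=V\es\o_a$. Suppose
that $\theta^1(V)=0$ on an open set. Then $V\es d\theta^1$ is the Lie
derivative of $\theta^1$, hence a multiple of $\theta^1$. By (\ref{str})
this gives $n_1\alpha_2=0$, so $V\in T_1$ and $s=0$, a contradiction. The
same holds for the other null forms, so we may assume $u_1u_2\ne0$. We can
then write
$$
\theta^a/\theta^a(V)=\vartheta_a+i\alpha_a/u_a=:\Theta_a^+,\qquad
\tth^a/\tth^a(V)=\vartheta_a-i\alpha_a/u_a=:\Theta_a^- ,
$$
and $g_a,\o_a$ are given by (\ref{gV}). Define $w_a$ by
$\nu_1=s\vartheta_1+w_1\alpha_1/u_1$ and
$\nu_2=-s\vartheta_2+w_2\alpha_2/u_2$. Then
$\vartheta_1-\vartheta_2=\delta$.

The forms $e^{\mp\f}(\o_1\pm\o_2)$ are closed and $V$--invariant, so
$e^{\mp\f}(\alpha_1\pm\alpha_2)=dK_\pm$ for some functions $K_\pm$. In the
Lorentzian case we number the planes so that $g_2$ is indefinite, and then
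$K_\pm$ can be taken to be conjugate. Since $s\ne0$, the functions
$\f,K_\pm$ are coordinates on the space of orbits of $V$.

We have $n_1/\theta^1(V)=(s+iw_1)/u_1$, so (\ref{str}) gives
$$
d\Theta_1^+=\gamma\we\Theta_1^++\frac{w_1-is}{u_1}\,\o_2
$$
for some 1--form $\gamma$. As $\Theta_1^+$ is $V$--invariant and
$\Theta_1^+(V)=1$, we have $V\es d\Theta_1^+=0$. This gives
$\gamma\equiv(w_1-is)\alpha_2/u_1$ modulo $\Theta_1^+$, which is the
equation for $\Theta^+_1$ in (\ref{system}). The other three follow in the
same way, and we conclude by Lemma~\ref{dual}.
\end{proof}

To find $V$ we use the following theorem of \'E.~Cartan (cf.
\cite[Ch.~14]{olv}). Let $I_1,\ldots,I_r$ be independent functions on a
manifold with a coframe. Suppose that the structure functions of the
coframe, and the derivatives of the $I_j$ along the dual frame, are
functions of the $I_j$. Then the local vector fields which preserve the
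coframe and the $I_j$ span the tangent spaces of the level sets of
$(I_1,\ldots,I_r)$.

\begin{elem}\label{cohom}
If $p=q=0$ and $t\ne0$, the structure is of type {\rm (V)}.
\end{elem}
\begin{proof}
In Lemma~\ref{table}, the formula for $D_2q$ gives $U=-\sigma$, the one for
$D_1q$ gives $c=0$, and the one for $D_2p$ gives $b/X=1-t^2+\sigma^2$.
Together with the mirror images we obtain $W=-\sigma$ and
$$
d\sigma=(1-\sigma^2-t^2)\,d\f,\qquad dt=-2\sigma t\,d\f,\qquad
d\log X=d\log Y=2\sigma\,d\f .
$$
So Cartan's theorem applies with $I_1=\f$. Since $D_1-D_3$ is tangent to
the level sets, there is an infinitesimal automorphism with $e^1(V)\ne0$.
\end{proof}

The following lemma is the main step of the classification.

\begin{elem}\label{key}
Suppose that $p\ne0$, and put $a:=-c/(Xp)$. Then
\begin{equation}\label{dk}
d\big(k+\tfrac12X\big)\;=\;\tfrac32\,a\,dY\;-\;3\,(\lambda_1+a\lambda_2)\,d\f .
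\end{equation}
\end{elem}
\begin{proof}
The $e^3$-- and $e^4$--components of (\ref{dk}) are in Lemma~\ref{table}.
We apply the five commutators to $\lambda_1$, in the order in which they
are listed, and use Lemma~\ref{table}. This gives
\begin{equation}\label{second}
\begin{aligned}
D_2k&=3Yc/X,\\
D_1b&=3\lambda_1+X\sigma-\lambda_2t-\sigma(k+b)-qc,\\
D_1c&=-Xq+\hat c+\lambda_2p+q(k+b)-\sigma c,\\
D_2b&=\lambda_2q+p(k+b)-tc,\\
D_2c&=Y+\sigma\lambda_2-\hat b+t(k+b)+pc .
\end{aligned}
\end{equation}
The first line is the $e^2$--component of (\ref{dk}). Applying $[D_1,D_4]$
to $\sigma$ gives in addition
$$
D_4b=-2Xq-Wc .
$$
We now differentiate the expressions for $D_2b$ and $D_1b$, using
(\ref{second}) and Lemma~\ref{table}. The terms in $\hat b$ and $\hat c$
cancel, and we find
$$
D_1D_2b-D_2D_1b=p\,(D_1k+4\lambda_1)+2UD_2b-2Yq+(3Y\sigma-2\lambda_2)\,c/X .
$$
On the other hand,
$$
[D_1,D_2]\,b=2UD_2b+\tfrac YXD_4b=2UD_2b-2Yq+\lambda_2c/X .
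$$
Hence $D_1k=-4\lambda_1+3a(Y\sigma-\lambda_2)$, which is the
$e^1$--component of (\ref{dk}).
\end{proof}

From now on we assume that $pq\ne0$, and put $\mu=p/q$. By (\ref{XY}), the
functions $X,Y,\f$ are then independent. Let $\A$ be the algebra of
functions of $X,Y,\f$. Locally, it is the kernel of the vector field
$$
Z=D_1-D_3+\frac{\sigma+W}p\,D_2-\frac{\sigma+U}q\,D_4 .
$$
On $\A$ we have
\begin{equation}\label{chain}
D_1=2\lambda_1\del_X+2Y\sigma\,\del_Y+\del_\f,\qquad D_2=-2Yp\,\del_Y ,
\end{equation}
and the mirror images of these formulas. By Lemma~\ref{key}, the functions
$k+\frac12X$, $a$ and $E:=\lambda_1+a\lambda_2$ depend only on $Y$ and
$\f$, and
\begin{equation}\label{aE}
\del_\f a=-2\,\del_YE .
\end{equation}
Similarly, $l+\frac12Y$, $\hat a:=-\hat c/(Yq)$ and
$\lambda_2+\hat a\lambda_1$ depend only on $X$ and $\f$. In particular
$k,l\in\A$.

\begin{elem}\label{dich}
Either $\lambda_1,\lambda_2\in\A$, or the structure is of type {\rm (VI)}.
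\end{elem}
\begin{proof}
If $a\hat a\ne1$, we can solve for $\lambda_1$ and $\lambda_2$ in $\A$. So
let $a\hat a=1$. Then $a$ depends only on $\f$, and
$D_2E=Yq+a\hat c=0$. By (\ref{chain}) and (\ref{aE}), $E$ is a function of
$\f$ and $a$ is constant. Thus
$$
c=-aXp,\qquad\hat c=-Yq/a,\qquad b=E'-aD_3\lambda_2=E'+a(l+Xt).
$$
We insert this into the formula for $D_1c$ in (\ref{second}). With
$\Xi:=a\lambda_1+\lambda_2$, the result and its mirror image are
\begin{equation}\label{two}
\begin{aligned}
p\,\Xi+q\,(k+al+E'-X-Y/a)&=0,\\
q\,\Xi+p\,(k+al+E'-a^2X-aY)&=0 .
\end{aligned}
\end{equation}
Hence $\Xi^2\in\A$, and so $\Xi\in\A$. If $a^2\ne1$, then $E$ and $\Xi$
determine $\lambda_1,\lambda_2$ and we are done.

Let $a=\pm1$. Then $\Xi=aE$, and both brackets in (\ref{two}) are equal to
$N:=k+al+E'-X-aY$. If $\mu^2\ne1$, it follows that $E=N=0$. By
Lemma~\ref{weyl}, $g_1+ag_2$ is then conformally flat. If $\mu=\pm1$, the
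identity $D_1p=\mu D_1q$ gives $\mu\sigma-t=a$. Therefore
\begin{align*}
Z\lambda_1&=-k-Yt-b+\mu(Y\sigma-\lambda_2)+a\mu(X\sigma-\lambda_1)\\
&=-N-X-aY+(Y+aX)(\mu\sigma-t)-\mu\,\Xi\;=\;-N-\mu\,\Xi ,
\end{align*}
which vanishes by (\ref{two}). So $\lambda_1$ and
$\lambda_2=a(E-\lambda_1)$ lie in $\A$.
\end{proof}

\begin{elem}\label{rank}
If $\lambda_1,\lambda_2\in\A$, the structure is of type {\rm (V)}.
\end{elem}
\begin{proof}
From $D_2\lambda_1=Yq$ and (\ref{chain}) we get
$\del_Y\lambda_1=-1/(2\mu)$, so $\mu\in\A$. Then $D_1\lambda_1=-k-Yt$ shows
that $t-\sigma/\mu\in\A$. By symmetry, $t-\mu\sigma\in\A$. If $\mu^2\ne1$,
it follows that $\sigma\in\A$. If $\mu=\pm1$, Lemma~\ref{table} gives
$$
Z\sigma=D_4q-D_2p+\mu t\,(W-U),\qquad
D_4q-D_2p=\mu\,(D_4p-D_2q)=\mu t\,(U-W),
$$
so again $\sigma\in\A$.

Consequently $t\in\A$, and $D_1$ preserves $\A$. Then
$pq=D_1t-(U-\sigma)t\in\A$, and hence $p,q\in\A$. Cartan's theorem now
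applies with $(I_1,I_2,I_3)=(X,Y,\f)$. It gives an infinitesimal
automorphism $V$ which is a non--zero multiple of $Z$. Since $e^1(Z)=1$, we
conclude by Proposition~\ref{killing}.
\end{proof}

We have arrived at the classification.

\begin{ath}\label{main}
Let $\psi$ be a non--degenerate twistor 2--form on a Lorentzian or
Riemannian four--manifold. Then every point of a dense open subset has a
neighbourhood on which, after a conformal change, the metric is $g_1+g_2$
and $\psi$ is a constant linear combination of
$$
e^{\f/2}(\o_1+\o_2)\qquad\mbox{and}\qquad e^{-\f/2}(\o_1-\o_2),
$$
where $(g_a,\o_a,\f)$ belongs to one of the families {\rm (I)--(VI)} of
Section~\ref{families}. Conversely, in each of these families both forms
are twistor forms of $g_1+g_2$.
\end{ath}
\begin{proof}
The converse follows from Propositions~\ref{equiv} and \ref{converse}. For
the direct statement, Proposition~\ref{equiv} provides an ambik\"ahler
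structure, and we are free to interchange its two planes. If one of the
forms $\nu_a$ vanishes, we apply Lemma~\ref{calabi}. Otherwise we may
assume $Y\ne0$, since one of the planes is definite. The case $X=0$ is then
covered by Proposition~\ref{separable}.

Let $XY\ne0$. If $pq\ne0$, Lemmas~\ref{dich} and \ref{rank} show that the
structure is of type (V) or (VI). If not, we may assume $p=0$, and the
formula for $D_1p$ gives $qt=0$. If $t=0$ we apply
Proposition~\ref{separable}, and if $t\ne0$ we apply Lemma~\ref{cohom}.
\end{proof}

The Riemannian case answers the local question about K\"ahler surfaces.

\begin{ecor}
Let $\psi\not\equiv0$ be an anti--self--dual twistor form on a connected
K\"ahler surface. Then, locally on a dense open set and up to constant
factors, the metric is $e^{-\f}(g_1+g_2)$ and $\psi=e^{-2\f}(\o_1-\o_2)$,
for one of the structures {\rm (I)--(VI)}.
\end{ecor}
\begin{proof}
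A twistor form is determined by its 2--jet at one point \cite{uwe}, so
$\psi\ne0$ on a dense open set. There, the sum of $\psi$ and the K\"ahler
form is a non--degenerate twistor form.
\end{proof}


\section{Examples from Minkowski space}\label{mink}

We show that neither of the last two families can be omitted. First note
that $X,Y,\f$ are functionally dependent in the families (I)--(IV).

For (V), take a constant $\epsilon>0$, $\epsilon\ne1$, and the dual pair
$$
M_1=\epsilon^2z_0^2+z_1^2+z_2^2+z_3^2,\qquad
M_2=\epsilon\,(z_0^2+z_1^2+z_2^2)+z_3^2/\epsilon .
$$
At $K_\pm=0$ we have $s^2=2\epsilon^2\cosh2\f$, so this pair defines both
Riemannian and Lorentzian structures. With
$f_1=\frac12(e^\f K_++e^{-\f}K_-)$ and $f_2=\frac12(e^\f K_+-e^{-\f}K_-)$
we get
\begin{align*}
X&=2\cosh2\f+4f_2^2,&\lambda_1=\tfrac12\del_0X&=2\sinh2\f+4f_1f_2,\\
Y&=2\epsilon\cosh2\f+4f_1^2/\epsilon,&
\lambda_2=\tfrac12\del_0Y&=2\epsilon\sinh2\f+4f_1f_2/\epsilon .
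\end{align*}
Thus $X,Y,\f$ are independent and $\lambda_1\ne\pm\lambda_2$ on a dense
open set. By Lemma~\ref{weyl}, these structures belong to none of the other
families. Their infinitesimal automorphisms are the multiples of
$\del/\del\tau$.

For (VI), let $\psi$ be a twistor 2--form on Minkowski space. Where $\psi$
is non--degenerate, the companion metric $g_1-g_2$ is conformal to the
Maxwell stress tensor
$$
\psi_{ik}\psi_j{}^k-\tfrac14\psi_{kl}\psi^{kl}g_{ij}.
$$
So this tensor, regarded as a Lorentzian metric, carries a twistor form
itself. Recall from \cite{pr} that the conformal vector fields of Minkowski
space form the Lie algebra $\mathfrak{su}(2,2)$ of the Hermitian form
$h=\mathrm{diag}(1,1,-1,-1)$. The self--dual twistor forms $\psi_+$
correspond equivariantly to the complex symmetric $4\times4$ matrices $S$.

\begin{epr}
Let $S=\mathrm{diag}(s_1,\ldots,s_4)$, where the $|s_j|$ are distinct and
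non--zero. Then the companion metric is of Petrov type D on a dense open
set, and has no non--zero conformal vector field on any open subset.
\end{epr}
\begin{proof}
Let $L\in\mathfrak{su}(2,2)$ preserve the line spanned by $S$. As $L$ is
trace--free and $S$ is invertible, $L^TS+SL=0$. Then $L$ commutes with
$h\bar ShS=\mathrm{diag}(|s_j|^2)$. So $L$ is diagonal, and therefore zero.
In particular, the structure has no infinitesimal automorphism on any open
set.

Suppose that the companion is conformally flat on an open set. By
Lemma~\ref{weyl}, $\lambda_1=\lambda_2=0$, $k=X$ and $l=Y$ there. If one of
the $\nu_a$ vanishes, the structure is a flat product or of type (II). If
$X=0\ne Y$ and $\nu_1\ne0$, then $qY=-ik=0$ and it is of type (III). If
$XY\ne0$, Lemma~\ref{table} gives $p=q=0$, and it is of type (III) or (V).
Each case yields an infinitesimal automorphism, a contradiction.

By the proof of Lemma~\ref{weyl}, the Weyl tensor of the companion is thus
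of type D on a dense open set, and it determines $T_1$ and $T_2$. A
conformal vector field of the companion preserves these planes, so it is
also conformal for the flat metric. It maps $\psi_+$ to a twistor form
which is pointwise proportional to $\psi_+$, hence to a constant multiple
of $\psi_+$. By the first paragraph it vanishes.
\end{proof}

These examples belong to no other family. Indeed, (II), (III) and (V) have
infinitesimal automorphisms, and so does a conformally flat product. The
same holds for (IV) with $X=0$, by Cartan's theorem and (\ref{star}),
(\ref{null}). In (IV) with $X\ne0$, the function $\lambda_2=\sigma Y$
depends only on $\f$, while $D_2\lambda_1=Yq\ne0$. So Lemma~\ref{weyl}
excludes this case as well.


\section{Concluding Remarks}

Together with known results, Theorem~\ref{main} describes all twistor
2--forms on Lorentzian and Riemannian four--manifolds, locally on a dense
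open set. Indeed, let $\psi\ne0$ be degenerate on an open set. In the
Riemannian case $\psi$ is self--dual or anti--self--dual, and it is the
K\"ahler form of a conformal metric \cite{pon}. In the Lorentzian case
$\psi_+$ is the square of a spinor, and the twistor equation for $\psi_+$
is equivalent to the twistor equation for this spinor. By \cite{lew}, the
metric is then locally conformal to a pp--wave or to a Fefferman metric.

In the non--degenerate case, the proof shows how the families are
distinguished. If one of the forms $\nu_1,\nu_2$ vanishes, we have (I) or
(II). Otherwise we have (III) if both are integrable in the sense of
Frobenius, (IV) if exactly one of them is, and (V) or (VI) if neither is.
The last alternative is the case left open in \cite{mv}, \cite{v1} and
\cite{bvw}. It contains no arbitrary functions. Its members with
$p=q=0$ have at least three independent infinitesimal automorphisms
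(Lemma~\ref{cohom}), and those with $pq\ne0$ have at most one.

Three questions are not treated here. We have not studied how different
types can meet along the nowhere dense set excluded in
Theorem~\ref{main}. In neutral signature, our arguments cover the
structures with two definite eigenplanes, but not the others. Finally, it
was asked in \cite{bvw} whether the conformal classes found there contain
solutions of the Einstein--Maxwell equations with non--aligned field. The
same question can now be posed for the explicit families (V) and (VI).


\end{document}
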